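\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asmp}[theorem]{Assumption}
\def\d{{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\PP{{\mathcal P}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\Z{{\mathcal Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\pr{{\mathsf p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\begin{document}
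\title[It\^o's formula under arbitrary sub-filtrations]{It\^o's formula for flows of conditional measures under arbitrary sub-filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by filtering and by control with partial information, this paper proves It\^o's formula for the conditional laws of a semimartingale given an arbitrary sub-filtration. Neither the compatibility condition (H-hypothesis) nor the summability of jumps is assumed. The second order derivatives of the function must satisfy a Dini condition, and this is sharp: for every non-Dini modulus there is an example in which the composed process is not a semimartingale. For compatible filtrations the Dini condition is not needed, and the formula of Guo and Zhang extends to arbitrary jumps. The main tool is an entropy bound on the quadratic variation of conditional laws, uniform over all sub-filtrations.

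The formula is applied to partially observed jump-diffusions under the physical measure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{It\^o's formula}
Let $X$ be a semimartingale in a filtration $\FF$, let $\GG$ be a sub-filtration, and let $\mu_t=\Law(X_t|\G_t)$. A chain rule for functions of $\mu_t$ turns a control problem or a game with state $\mu_t$ into an equation on the space of measures. Such rules are known for diffusions \cite{BLPR,CD} and, when $\GG$ is trivial, for semimartingales with summable jumps \cite{GPW,TTZ}.

Guo and Zhang \cite{GZ} obtained a formula for $\Phi(\mu_t,Y_t)$, where $Y$ is a second semimartingale, under two structural hypotheses. First, the jumps of $X$ and $Y$ are summable, which excludes L\'evy jumps of infinite variation. Second, $\GG$ is \emph{compatible} with $\FF$: for every $t$, $\F_t$ and $\G_T$ are conditionally independent given $\G_t$. Compatibility says that later observations bring no news about the past. It is natural for a common noise, but it typically fails when the state is observed with noise or with delay.

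\subsection*{Our work}
We remove both hypotheses and determine the regularity this requires.
\begin{itemize}
\item Theorem \ref{main} is It\^o's formula for an arbitrary sub-filtration and arbitrary jumps, under a Dini condition on the second order derivatives of $\Phi$.
\item For compatible filtrations the same theorem holds without the Dini condition. It contains the main theorem of \cite{GZ}, and it requires no summability of jumps, no moments of $Y$, and no bounds on $\Phi$ that are uniform in the measure (Corollary \ref{cor}).
\item Theorem \ref{sharp} shows that the Dini condition is sharp. In particular, without compatibility no semimartingale It\^o formula can hold for the function class of \cite{GZ}, even for continuous martingales in dimension one.
\end{itemize}

Without compatibility, conditionally independent copies of $X$ no longer describe the fluctuations of $\mu$. We replace them by an entropy estimate (Theorem \ref{entropy}): after smoothing at scale $r$, the flow $\mu$ has Hellinger quadratic variation $O(r^{-2})$, whatever $\GG$ is. Summing over dyadic scales yields stochastic integrals against $\mu$ and its brackets (Theorem \ref{integrals}). The formula then follows from a Taylor expansion.

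\subsection*{Related works}
The closest results are \cite{GZ} and its It\^o--Wentzell counterparts. Liu and Zhang \cite{LZ} keep compatibility and summable jumps. Talbi and Touzi \cite{TT}, extending the continuous case \cite{FTT}, condition on a fixed $\sigma$-algebra, use the bracket of two conditionally independent copies, and assume summable jumps. The $C^1$ formula of \cite{BTW} assumes the H-hypothesis. The formula of Gu and Zhang \cite{GuZ} for laws of conditional laws uses a slightly stronger hypothesis. Outside compatibility, chain rules are known for specific Brownian-driven equations, such as the Kushner--Stratonovich equation \cite{Mar} and the measure-valued martingales of \cite{CKLS}. We know of no earlier result for general sub-filtrations.

Several of our tools have known ancestors. Entropy was used by Neyman \cite{Ney} to bound the variation of martingales of probabilities on a countable set, and weighted Pinsker inequalities appear in \cite{BV}. Our Taylor argument follows F\"ollmer \cite{Fol}, and is close to \cite{FTT,TT}. Our finite-rank approximation plays the role of the cylindrical functions of \cite{CKLS,GZ}. The decomposition into dyadic scales is standard in the theory of Besov spaces. The counterexample uses the complex Riesz products of Salem and Zygmund \cite{SZ}, and nested random walks in the spirit of Knight \cite{Kni}.

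\subsection*{Notation}
\begin{itemize}
\item $\PP_p(\R^d)$ is the Wasserstein space of order $p$, $\la\nu,\varphi\ra=\int\varphi\,\d\nu$, and $A:B=\sum A_{ij}B_{ij}$.
\item $w_a(x)=(1+|x|^2)^{a/2}$. For $a\ge0$ we have $w_a(x+y)\le Cw_a(x)w_a(y)$. We write $v=w_{p-1}$ and $w=w_{p-2}$, so that $v^2/w=w_p$.
\item $D_hK(x)=K(x+h)-K(x)$.
\item $\Delta Z_s=Z_s-Z_{s-}$ and $Z_t^*=\sup_{s\le t}|Z_s|$. The trace of $[Z,Z]$ is $[Z]$, and $\Var Z$ is the total variation on $[0,T]$. For a process $Z$ of finite variation, $Z^c$ is its continuous part.
\item Partitions $\Pi=(t_i)$ are deterministic, and $\Delta_iZ=Z_{t_{i+1}}-Z_{t_i}$. Time integrals are over $(0,t]$. Constants $C$ may change from line to line.
\end{itemize}

\section{Assumptions and main result}

Fix $T>0$, $p\in[2,\infty)$ and a complete probability space $(\Omega,\F,\P)$ with filtrations $\GG\subset\FF$ on $[0,T]$. All filtrations satisfy the usual conditions.

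\subsection{Assumptions and preliminary tools}

\begin{asmp}\label{asX}
$X=X_0+M+V$ is an $\R^d$-valued $\FF$-semimartingale, where $M$ is a local martingale, $V$ is adapted of finite variation, $M_0=V_0=0$, and
\[
\|X\|:=\big\||X_0|+[M]_T^{1/2}+\Var V\big\|_{L^p}<\infty .
\]
$Y$ is an $\R^m$-valued semimartingale in a filtration $\HH\supset\GG$ in which all $\GG$-martingales remain martingales.
\end{asmp}

The choice $\HH=\GG$ is always allowed. The choice $\HH=\FF$ is allowed exactly when $\GG$ is compatible with $\FF$ \cite[Theorem 3]{BY}. The Burkholder--Davis--Gundy and H\"older inequalities give $X_T^*\in L^p$ and
\begin{equation}\label{burk}
\sup_\Pi\E\Big[w(X_T^*)\sum_i\big(|\Delta_iV|+|\Delta_iX|^2\big)\Big]\le C(1+\|X\|^p).
\end{equation}

Since $X$ is c\`adl\`ag, $\mu_t=\Law(X_t|\G_t)$ has a $\GG$-adapted, weakly c\`adl\`ag version (\cite{Yor}, \cite[Chapter 2]{BC}), which we use. By Doob's maximal inequality,
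\begin{equation}\label{ui}
\sup_t\la\mu_t,(w_p-R)^+\ra\le\sup_t\E\big[(w_p(X_T^*)-R)^+\big|\G_t\big]\longrightarrow0\quad\text{a.s. as }R\to\infty .
\end{equation}
Hence $\mu$ is c\`adl\`ag in $\PP_p(\R^d)$.

Next we introduce spaces for the derivatives of $\Phi$. A \emph{modulus} is a nondecreasing function $\theta:(0,1]\to(0,\infty)$ such that $\theta(r)/\sqrt r$ is nonincreasing. It is \emph{Dini} if $\int_0^1\theta(r)\,\d r/r<\infty$. Let $E_0$ be the space of $\varphi\in C^2(\R^d)$ with
\[
\|\varphi\|_0=\sup\Big(\frac{|\varphi|+|\nabla\varphi|}{v}+\frac{|\nabla^2\varphi|}{w}\Big)<\infty .
\]
For $k=1,2$ we use two spaces of functions $K$ on $(\R^d)^k$.
\begin{itemize}
\item $E_k^{\rm mix}$: the derivatives $\partial^\alpha K$ of order at most one in each of the $k$ vector variables exist and are continuous, and $\|K\|_k=\sum_\alpha\sup|\partial^\alpha K|/v^{\otimes k}$ is finite.
\item $E_k^\theta$: $K$ is of class $C^k$, and
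\[
\|K\|_k=\sum_{|\alpha|\le k}\sup\frac{|\partial^\alpha K|}{v^{\otimes k}}+\sup_{x,\ 0<|h|\le1}\frac{|D_h^{k+1}K(x)|}{|h|^k\,\theta(|h|)\,v^{\otimes k}(x)}<\infty .
\]
\end{itemize}
The last supremum is finite if $|D_h\nabla^kK|\le C\theta(|h|)v^{\otimes k}$. Thus weighted H\"older continuity of $\nabla^kK$, with any exponent, gives a Dini modulus.

\begin{asmp}\label{ascase}
One of the following two cases holds.
\begin{enumerate}
\item[(A)] $\GG$ is arbitrary, and $E_k=E_k^\theta$ for $k=1,2$, where $\theta$ is a Dini modulus.
\item[(C)] $\GG$ is compatible with $\FF$, and $E_k=E_k^{\rm mix}$ for $k=1,2$.
\end{enumerate}
\end{asmp}

For $k=0,1,2$, we say that $K_n\to K$ \emph{boundedly} in $E_k$ if $\sup_n\|K_n\|_k<\infty$ and the derivatives that appear in the norm, including that of order zero, converge locally uniformly. Continuity and one-sided limits of $E_k$-valued maps always refer to this convergence, along sequences. Let $\Z=\PP_p(\R^d)\times\R^m$.

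\begin{definition}[Regular functions]\label{defreg}
A continuous function $\Phi:\Z\to\R$ is \emph{regular} for $(E_1,E_2)$ if it has derivatives $\Phi_y,\Phi_{yy},\Phi_\mu,\Phi_{\mu y},\Phi_{\mu\mu}$ with the following properties.
\begin{itemize}
\item (Continuity) $\Phi_y$ and $\Phi_{yy}$ are continuous. There is $g\in C^2(\R^d)$ with $|\nabla^2g|\le Cw$ such that the following maps are continuous:
\[
\Phi_\mu-g:\Z\to E_0,\qquad\Phi_{\mu y}:\Z\to(E_1)^m,\qquad\Phi_{\mu\mu}:\Z\to E_2 .
\]
\item (Differentiation along segments) Let $z,z'\in\Z$, $z'-z=(\nu,\eta)$ and $z^\lambda=z+\lambda(z'-z)$. Then $\lambda\mapsto\Phi(z^\lambda)$ is $C^2$ on $[0,1]$, with first and second derivatives
\begin{align*}
\Phi'(z^\lambda)[\nu,\eta]&:=\la\nu,\Phi_\mu(z^\lambda)\ra+\Phi_y(z^\lambda)\cdot\eta,\\
\Phi''(z^\lambda)[\nu,\eta]&:=\la\nu^{\otimes2},\Phi_{\mu\mu}(z^\lambda)\ra+2\la\nu,\Phi_{\mu y}(z^\lambda)\ra\cdot\eta+\Phi_{yy}(z^\lambda):\eta\eta^\top .
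\end{align*}
\end{itemize}
\end{definition}

\begin{remark}\label{remGZ}
Every function in the class $C^{2,2}$ of \cite{GZ} is regular for $(E_1^{\rm mix},E_2^{\rm mix})$. Take for $\Phi_\mu$ and $\Phi_{\mu\mu}$ its linear derivatives, normalized to vanish when a space variable is $0$, and let $\Phi_{\mu y}=\nabla_y\Phi_\mu$. In that class, $\nabla_x^2\Phi_\mu$, $\nabla_x\Phi_{\mu y}$ and $\nabla_{x_1}\nabla_{x_2}\Phi_{\mu\mu}$ are jointly continuous. For bounded $y$ they are dominated by $Cw$, $Cw$ and $Cw^{\otimes2}$. Integration from the origin gives the conditions on $\Phi_{\mu y}$ and $\Phi_{\mu\mu}$. Moreover, $\Phi$ is $C^2$ on finite-dimensional simplices. With $g=\Phi_\mu(\delta_0,0)$ and $z^\lambda$ the segment from $(\delta_0,0)$ to $z=(\nu,y)$, this gives
\[
\Phi_\mu(z)(x)-g(x)=\int_0^1\Big(\la\nu-\delta_0,\Phi_{\mu\mu}(z^\lambda)(x,\cdot)\ra+y\cdot\Phi_{\mu y}(z^\lambda)(x)\Big)\d\lambda ,
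\]
and the condition on $\Phi_\mu-g$ follows.
\end{remark}

Finally, let $H,L,K$ be function-valued processes. We define three integrals as limits in probability, as the mesh of a partition $\Pi$ of $[0,t]$ tends to zero:
\begin{equation}\label{sums}
\begin{aligned}
I_0(H)_t&=\int_0^t\la\d\mu_s,H_{s-}\ra:=\lim\sum_i\la\Delta_i\mu,H_{t_i}\ra,\\
I_1(L)_t&=\int_0^t\la\d[\mu,Y]_s,L_{s-}\ra:=\lim\sum_i\la\Delta_i\mu,L_{t_i}\ra\cdot\Delta_iY,\\
I_2(K)_t&=\int_0^t\la\d[\mu,\mu]_s,K_{s-}\ra:=\lim\sum_i\la(\Delta_i\mu)^{\otimes2},K_{t_i}\ra .
\end{aligned}
\end{equation}
Theorem \ref{integrals} proves that these limits exist and that $I_1$ and $I_2$ have finite variation. It also expresses the drift of $I_0$ in terms of $X$. Integrals against $[\mu,Y]^c$ and $[\mu,\mu]^c$ denote the continuous parts of $I_1$ and $I_2$.

\subsection{Main result}

\begin{theorem}[It\^o's formula under an arbitrary sub-filtration]\label{main}
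Let Assumptions \ref{asX} and \ref{ascase} hold, let $\Phi$ be regular for $(E_1,E_2)$, and set $\zeta_t=(\mu_t,Y_t)$. Then $\Phi(\zeta)$ is an $\HH$-semimartingale and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{ito}
\begin{aligned}
\Phi(\zeta_t)-\Phi(\zeta_0)={}&\int_0^t\la\d\mu_s,\Phi_\mu(\zeta_{s-})\ra+\frac12\int_0^t\la\d[\mu,\mu]^c_s,\Phi_{\mu\mu}(\zeta_{s-})\ra\\
&+\int_0^t\la\d[\mu,Y]^c_s,\Phi_{\mu y}(\zeta_{s-})\ra\\
&+\int_0^t\Phi_y(\zeta_{s-})\cdot\d Y_s+\frac12\int_0^t\Phi_{yy}(\zeta_{s-}):\d[Y,Y]^c_s\\
&+\sum_{0<s\le t}\Big(\Phi(\zeta_s)-\Phi(\zeta_{s-})-\la\Delta\mu_s,\Phi_\mu(\zeta_{s-})\ra-\Phi_y(\zeta_{s-})\cdot\Delta Y_s\Big).
\end{aligned}
\end{equation}
All the integrals exist, and the series converges absolutely.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $\theta$ be a modulus that is not Dini. There exist a continuous real martingale $X$ satisfying Assumption \ref{asX} for every $p$, a sub-filtration $\GG$, and an even periodic function $\kappa\in C^2(\R)$ with the following properties. The function
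\[
\Phi(\nu)=\iint\kappa(x-x')\,\nu(\d x)\,\nu(\d x')
\]
is regular for $(E_1^\theta,E_2^\theta)$ and belongs to the class $C^{2,2}$ of \cite{GZ}. The process $\Phi(\mu_t)$ is not a semimartingale in any filtration containing $\GG$.
\end{theorem}

Thus case (A) of Theorem \ref{main} holds for a modulus $\theta$ if and only if $\theta$ is Dini. The obstruction lies in $\Phi_{\mu\mu}$; we do not claim that the condition on $\Phi_{\mu y}$ is separately necessary.

\begin{corollary}[Compatible filtrations, arbitrary jumps]\label{cor}
In case {\rm(C)} with $\HH=\FF$, let $X',X''$ be conditionally independent copies of $X$ given $\G_T$, as in Section \ref{seccopies}. Then the sum of the first three terms on the right of \eqref{ito} equals
\begin{align*}
\overline\E\bigg[&\int_0^t\nabla\Phi_\mu(X'_{s-})\cdot\d X'_s+\frac12\int_0^t\nabla^2\Phi_\mu(X'_{s-}):\d[X',X']^c_s\\
&+\frac12\int_0^t\nabla_{x_1}\nabla_{x_2}\Phi_{\mu\mu}(X'_{s-},X''_{s-}):\d[X',X'']^c_s+\int_0^t\nabla\Phi_{\mu y}(X'_{s-}):\d[X',Y]^c_s\\
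&+\sum_{0<s\le t}\Big(\Phi_\mu(X'_s)-\Phi_\mu(X'_{s-})-\nabla\Phi_\mu(X'_{s-})\cdot\Delta X'_s\Big)\,\bigg|\,\F\bigg],
\end{align*}
where all derivatives of $\Phi$ are taken at $\zeta_{s-}$. Under the hypotheses of \cite{GZ}, formula \eqref{ito} reduces to the formula proved there.
\end{corollary}

\section{Quadratic Variation of Conditional Laws}\label{secqv}

Assumptions \ref{asX} and \ref{ascase} are in force in Sections \ref{secqv}--\ref{secproofs}.

\subsection{Why are copies not enough?}
Let $X$ be a real Brownian motion generating $\FF$, and let $\G_t=\F_{t/2}$. The mean of $\mu_t$ is $X_{t/2}$, whose quadratic variation is $t/2$. Two conditionally independent copies given $\G_T$ both equal $X$ on $[0,T/2]$, so their bracket there is $t$. The copies therefore give the wrong second order term. Also, $X_{t/2}$ is not an $\FF$-semimartingale, which explains the filtration $\HH$ in Assumption \ref{asX}.

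In general, $\la\mu_t,\varphi\ra$ is a $\GG$-semimartingale for each test function $\varphi$, so cylindrical functions cause no difficulty. To go further one must control the increments of $\mu$ against all test functions at once.

\subsection{An entropy estimate}
For $0<r\le1$ set
\[
\rho_r(x)=(2r)^{-d}e^{-(|x_1|+\dots+|x_d|)/r},\qquad f^r_t=\rho_r*(\mu_t+\delta_0),
\]
\[
\mathsf h_r(s,t)=\int_{\R^d}\Big(\sqrt{f^r_t}-\sqrt{f^r_s}\Big)^2w\,\d x .
\]
The mass $\delta_0$ only serves to bound $f_t^r$ from below.

\begin{theorem}\label{entropy}
There is a constant $C=C(d,p)$ such that, for every sub-filtration $\GG$, every partition and every $r\in(0,1]$,
\[
\E\sum_i\mathsf h_r(t_i,t_{i+1})\le Cr^{-2}(1+\|X\|^p).
\]
\end{theorem}

The part of a $C^2$ kernel that lives at scale $r$ has size $O(r^2)$. Each dyadic scale therefore makes a bounded contribution to the second order term, and the Dini condition makes these contributions summable. The next proposition states this in a form common to both cases.

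\begin{proposition}\label{control}
There are random variables $q(s,t)\ge0$ with $\sup_\Pi\E\sum_iq(t_i,t_{i+1})<\infty$, and random seminorms $N_k$ on $E_k$, $k=1,2$, such that almost surely:
\begin{enumerate}
\item $|\la(\mu_t-\mu_s)^{\otimes k},K\ra|\le N_k(K)\,q(s,t)^{k/2}$ for all $s<t$ and all $K\in E_k$;
\item $N_k(K_n)\to0$ whenever $K_n\to0$ boundedly in $E_k$.
\end{enumerate}
\end{proposition}

For $L\in(E_1)^m$, $N_1(L)$ denotes the sum over the components. Set
\[
Q^\Pi=\sum_i\big(q(t_i,t_{i+1})+|\Delta_iY|^2\big).
\]
Along any sequence of partitions $\Pi_n$ of $[0,t]$ with vanishing mesh, $Q^{\Pi_n}$ is bounded in probability. By Fatou's lemma,
\begin{equation}\label{liminf}
\liminf_nQ^{\Pi_n}<\infty\quad\text{a.s.}
\end{equation}

\subsection{Stochastic integrals with respect to conditional laws}
An \emph{$E_k$-integrand} is a process $K$ with c\`adl\`ag paths in $E_k$ such that $K(x)$ is $\HH$-adapted for each $x$. Its paths are bounded in norm. For a $C^2$-valued process $H$, let
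\begin{align*}
\Lambda(H)_t={}&\int_0^t\nabla H_{s-}(X_{s-})\cdot\d V_s+\frac12\int_0^t\nabla^2H_{s-}(X_{s-}):\d[X,X]^c_s\\
&+\sum_{0<s\le t}\big(H_{s-}(X_s)-H_{s-}(X_{s-})-\nabla H_{s-}(X_{s-})\cdot\Delta X_s\big).
\end{align*}
The superscript $\pr$ denotes the dual predictable projection on $\GG$.

\begin{theorem}\label{integrals}
Let $g\in C^2(\R^d)$ satisfy $|\nabla^2g|\le Cw$. Let $H-g$ be an $E_0$-integrand, $L$ a vector of $m$ $E_1$-integrands, and $K$ an $E_2$-integrand. Then the limits \eqref{sums} exist and have c\`adl\`ag versions with the following properties.
\begin{enumerate}
\item $I_1(L)$ and $I_2(K)$ have finite variation. Their jumps at time $s$ are $\la\Delta\mu_s,L_{s-}\ra\cdot\Delta Y_s$ and $\la(\Delta\mu_s)^{\otimes2},K_{s-}\ra$.
\item $I_0(H)$ is an $\HH$-semimartingale. If $H$ is $\GG$-adapted, then $I_0(H)-\Lambda(H)^\pr$ is a $\GG$-local martingale.
\end{enumerate}
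\end{theorem}

\subsection{Representation by copies in the compatible case}\label{seccopies}
Let $P^\omega$ be a regular conditional law of the path $\Theta=(X,M)$ given $\G_T$, on the Skorokhod space $\mathbb D$. Equip $\Omega\times\mathbb D^2$ with the measure $\overline\P=\P(\d\omega)P^\omega(\d\Theta')P^\omega(\d\Theta'')$ and with the augmented filtration generated by $\FF$, $\Theta'=(X',M')$ and $\Theta''=(X'',M'')$. We write $\overline\E[\,\cdot\,|\F]$ for integration against $P^\omega\otimes P^\omega$. The process $\Lambda'$ is defined like $\Lambda$, with $\Theta'$ in place of $\Theta$. The following identities extend those proved for scalar integrands in \cite{GZ}.

\begin{proposition}\label{copies}
In case {\rm(C)} with $\HH=\FF$, the processes $X',X'',Y$ are semimartingales on the extended space. For $H,L,K$ as in Theorem \ref{integrals},
\begin{align*}
I_0(H)_t&=\overline\E\Big[\int_0^t\nabla H_{s-}(X'_{s-})\cdot\d M'_s+\Lambda'(H)_t\,\Big|\,\F\Big],\\
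I_1(L)^c_t&=\overline\E\Big[\int_0^t\nabla L_{s-}(X'_{s-}):\d[X',Y]^c_s\,\Big|\,\F\Big],\\
I_2(K)^c_t&=\overline\E\Big[\int_0^t\nabla_{x_1}\nabla_{x_2}K_{s-}(X'_{s-},X''_{s-}):\d[X',X'']^c_s\,\Big|\,\F\Big].
\end{align*}
\end{proposition}

The results of this section are proved in Section \ref{secproofs}.

\section{Proof of Main Result (Theorem \ref{main})}

\subsection{Step 1: Taylor expansion}
For $z,z'\in\Z$ let
\begin{equation}\label{rem}
\begin{aligned}
R(z,z')&=\Phi(z')-\Phi(z)-\Phi'(z)[z'-z]-\tfrac12\Phi''(z)[z'-z]\\
&=\int_0^1(1-\lambda)\big(\Phi''(z^\lambda)-\Phi''(z)\big)[z'-z]\,\d\lambda .
\end{aligned}
\end{equation}
On compact subsets of $\Z$, the derivatives of $\Phi$ grow at most like $w_p$ in each space variable. The first line therefore shows that $R$ is continuous on $\Z^2$. For a partition of $[0,t]$,
\begin{equation}\label{taylor}
\Phi(\zeta_t)-\Phi(\zeta_0)=\sum_i\Phi'(\zeta_{t_i})[\Delta_i\zeta]+\frac12\sum_i\Phi''(\zeta_{t_i})[\Delta_i\zeta]+\sum_iR(\zeta_{t_i},\zeta_{t_{i+1}}).
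\end{equation}
Theorem \ref{integrals} applies to $H=\Phi_\mu(\zeta)$, $L=\Phi_{\mu y}(\zeta)$ and $K=\Phi_{\mu\mu}(\zeta)$. Together with the classical Riemann approximations \cite[Chapter II, Theorems 21 and 30]{Pro}, it shows that the first two sums converge in probability to
\[
U^1_t=I_0(H)_t+\int_0^t\Phi_y(\zeta_{s-})\cdot\d Y_s,\qquad
U^2_t=I_2(K)_t+2I_1(L)_t+\int_0^t\Phi_{yy}(\zeta_{s-}):\d[Y,Y]_s .
\]
Choose partitions with vanishing mesh along which both limits hold almost surely, and fix $\omega$ outside a null set. By \eqref{liminf}, after passing to a subsequence that depends on $\omega$, we have $Q^{\Pi_n}\le Q<\infty$ for all $n$.

\subsection{Step 2: bound on the remainder}
The range of the path $\zeta$ has compact closure. The union $\mathcal K$ of the segments with endpoints in this closure is also compact. By Proposition \ref{control}(2), $\Phi_{\mu\mu}$ and $\Phi_{\mu y}$ are continuous on $\mathcal K$ for the seminorms $N_2$ and $N_1$. Hence they are bounded and uniformly continuous for these seminorms. The map $\Phi_{yy}$ is bounded and uniformly continuous on $\mathcal K$ as well.

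Since $\dist(z,z^\lambda)\le\dist(z,z')$, the second line of \eqref{rem} and Proposition \ref{control}(1) give
\begin{equation}\label{rembound}
|R(\zeta_s,\zeta_u)|\le\varepsilon\big(\dist(\zeta_s,\zeta_u)\big)\big(q(s,u)+|Y_u-Y_s|^2\big),\qquad s<u,
\end{equation}
where $\varepsilon$ is bounded and nondecreasing, and $\varepsilon(0+)=0$.

\subsection{Step 3: summation of the remainders}
Let $F\subset(0,t]$ be finite. By the continuity of $R$, the intervals $(t_i,t_{i+1}]$ that meet $F$ contribute to the last sum in \eqref{taylor} terms converging to $R(\zeta_{s-},\zeta_s)$, $s\in F$. By \eqref{rembound},
\[
\sum_{s\in F}|R(\zeta_{s-},\zeta_s)|\le Q\sup\varepsilon .
\]
So $\sum_{s\le t}R(\zeta_{s-},\zeta_s)$ converges absolutely.

Now let $F$ be the finite set of times at which $\zeta$ jumps by more than $\delta>0$. For large $n$, every interval that misses $F$ satisfies $\dist(\zeta_{t_i},\zeta_{t_{i+1}})\le2\delta$. These intervals contribute at most $\varepsilon(2\delta)Q$ in absolute value. Letting $n\to\infty$ and then $\delta\to0$, we obtain
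\[
\Phi(\zeta_t)-\Phi(\zeta_0)=U^1_t+\tfrac12U^2_t+\sum_{0<s\le t}R(\zeta_{s-},\zeta_s).
\]

\subsection{Final step}
By Theorem \ref{integrals}(1), $U^2$ has finite variation and $\Delta U^2_s=\Phi''(\zeta_{s-})[\Delta\zeta_s]$. Therefore
\[
\tfrac12\Delta U^2_s+R(\zeta_{s-},\zeta_s)=\Phi(\zeta_s)-\Phi(\zeta_{s-})-\Phi'(\zeta_{s-})[\Delta\zeta_s],
\]
and these terms are absolutely summable. This proves \eqref{ito} for each $t$. Both sides are c\`adl\`ag, so it holds for all $t$ simultaneously. The right side is $U^1$ plus an adapted process of finite variation, hence a semimartingale. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The displayed expression follows from Proposition \ref{copies}. By Remark \ref{remGZ}, it applies to the functions of \cite{GZ}. If $\sum_s(|\Delta X_s|+|\Delta Y_s|)\in L^p$, as assumed there, each compensated series splits into absolutely convergent series. Moreover,
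\[
\sum_{s\le t}\la\Delta\mu_s,\Phi_\mu\ra=\overline\E\Big[\sum_{s\le t}\big(\Phi_\mu(X'_s)-\Phi_\mu(X'_{s-})\big)\mathbf 1_{\{\mu_s\ne\mu_{s-}\}}\Big|\F\Big].
\]
Regrouping gives the formula of \cite{GZ}, apart from its terms for the simultaneous jumps of $X'$ with $X''$ or $Y$ on $\{\mu_s=\mu_{s-}\}$. These terms have zero conditional expectation, as observed in \cite{TT} for $X''$. Indeed, fix the paths of $X''$ and $Y$. At each of their countably many jump times $s$, integration over $X'$ produces a pairing with $\Delta\mu_s=0$.
\end{proof}

\section{Proof of Results in Section \ref{secqv}}\label{secproofs}

\subsection{Proof of Theorem \ref{entropy}}
Fix $r$ and write $f_t=f_t^r$. We have $\rho_r\le f_t\le2(2r)^{-d}$. Also $f_t(x+y)\le e^{\sqrt d|y|/r}f_t(x)$, because $\rho_r$ satisfies this inequality. Hence
\[
1+|\log f_t|\le Cw_1/r,\qquad|\nabla\log f_t|\le C/r\quad\text{a.e.}
\]
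Define the weighted entropy and its first variation by
\[
\mathcal S_t=\int wf_t\log f_t\,\d x,\qquad\phi_t=\rho_r*\big(w(1+\log f_t)\big).
\]
Since $\rho_r*w_a\le Cw_a$ for $a\geq0$, we have $|\mathcal S_t|\le Cr^{-1}\la\mu_t,v\ra$.

Since $|\nabla w|\le Cw/w_1$, the gradient of $w(1+\log f_t)$ is bounded by $Cw/r$. Put one further derivative on $\rho_r$, for which $|\nabla\rho_r|\le C\rho_r/r$. This shows that $\phi_t\in C^2$ and
\begin{equation}\label{phib}
|\phi_t|\le Cv/r,\qquad|\nabla\phi_t|\le Cw/r,\qquad|\nabla^2\phi_t|\le Cw/r^2 ,
\end{equation}
with deterministic constants.

For $a,b>0$ we have $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. As $\rho_r$ is even, for $s<t$,
\begin{equation}\label{convex}
\mathcal S_t-\mathcal S_s-\la\mu_t-\mu_s,\phi_s\ra=\int w\Big(f_t\log\frac{f_t}{f_s}-f_t+f_s\Big)\d x\ge\mathsf h_r(s,t).
\end{equation}
The random function $\phi_s$ is $\G_s$-measurable, hence both $\G_t$-measurable and $\F_s$-measurable. Since $M$ is an $L^p$ martingale,
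\[
\E\la\mu_t-\mu_s,\phi_s\ra=\E\big[\phi_s(X_t)-\phi_s(X_s)-\nabla\phi_s(X_s)\cdot(M_t-M_s)\big].
\]
By Taylor's formula and \eqref{phib}, the absolute value of this quantity is at most
\[
Cr^{-2}\,\E\big[w(X_T^*)\big(|V_t-V_s|+|X_t-X_s|^2\big)\big].
\]
Sum \eqref{convex} over the partition and take expectations. The entropies telescope, and \eqref{burk} completes the proof. \qed

\subsection{Proof of Proposition \ref{control}}
\emph{Case {\rm(C)}.} Here let $P^\omega$ denote the conditional law of the path $X$ given $\G_T$. By compatibility and right continuity, almost surely its marginal at every time $t$ is $\mu_t$. For a path $x$ write $x^*=\sup_t|x(t)|$, and define
\begin{align*}
q(s,t)&=\int w(x^*)|x(t)-x(s)|^2P^\omega(\d x),\\
N_k(K)^2&=\int\sup_{|y_l|\le x_l^*,\ l\le k}\big|\nabla_{y_1}\cdots\nabla_{y_k}K(y)\big|^2\ \prod_{l=1}^k\frac{P^\omega(\d x_l)}{w(x_l^*)} .
\end{align*}
The bound on $q$ follows from \eqref{burk}. Property (1) follows from the fundamental theorem of calculus in each variable and the Cauchy--Schwarz inequality. The last integrand, including the weights, is at most $C\|K\|_k^2\prod_lw_p(x_l^*)$. Dominated convergence gives (2).

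\smallskip
\emph{Case {\rm(A)}.} We first split $K\in E_k^\theta$ into scales. Let $r_j=2^{-j}$ for $j\ge0$, and let $\eta$ be a smooth probability density supported in the unit ball of $\R^{kd}$. Set
\[
A_jK=K-(-1)^{k+1}\int D^{k+1}_{r_jh}K\ \eta(h)\,\d h .
\]
When the difference is expanded, the term $K(x)$ cancels. So $A_j$ is the convolution with a fixed $C_c^\infty$ kernel rescaled by $r_j$. Moreover,
\[
|K-A_jK|\le\|K\|_k\,r_j^k\theta(r_j)\,v^{\otimes k}.
\]
Put $\psi_0=A_0^2K$ and $\psi_j=(A_j+A_{j-1})(A_j-A_{j-1})K$ for $j\ge1$. Then $\sum_{j\le J}\psi_j=A_J^2K$, which is dominated by $Cv^{\otimes k}$ and converges pointwise to $K$.

Let $K^{(j)}=\prod_{l=1}^{kd}(1-r_j^2\partial_l^2)\psi_j$. Since $\rho_{r_j}^{\otimes k}$ is the fundamental solution of this differential operator, $\psi_j=\rho_{r_j}^{\otimes k}*K^{(j)}$. Let the derivatives fall on the kernel of $A_j+A_{j-1}$, or of $A_0$ if $j=0$. The resulting kernels are bounded in $L^1$ and supported in a fixed ball. Therefore
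\begin{equation}\label{scales}
|K^{(j)}|\le C\|K\|_k\,r_j^k\theta(r_j)\,v^{\otimes k},\qquad
\la(\mu_t-\mu_s)^{\otimes k},K\ra=\sum_{j\ge0}\int K^{(j)}\,(f_t^{r_j}-f_s^{r_j})^{\otimes k}\,\d x .
\end{equation}

Use $(a-b)^2\le2(a+b)(\sqrt a-\sqrt b)^2$ and the Cauchy--Schwarz inequality. The $j$th term of the series is at most $n_j(K)\,\mathsf h_{r_j}(s,t)^{k/2}$ in absolute value, where
\[
n_j(K)^2=\sup_{s,t}\int|K^{(j)}|^2\Big(\frac{2(f_s^{r_j}+f_t^{r_j})}{w}\Big)^{\otimes k}\d x .
\]
By \eqref{scales} and $v^2/w=w_p$,
\begin{equation}\label{nj}
n_j(K)\le C\|K\|_k\,r_j^k\theta(r_j)\sup_t\la\mu_t,w_p\ra^{k/2}.
\end{equation}

The Dini condition says that $\sum_j\theta(r_j)<\infty$. So there are $b_j>0$ with $\sum_jb_j=1$ and $\theta(r_j)/b_j\to0$. Define
\[
q(s,t)=\sum_jb_jr_j^2\,\mathsf h_{r_j}(s,t),\qquad N_k(K)=\sup_j\frac{n_j(K)}{b_jr_j^k}.
\]
Theorem \ref{entropy} gives the bound on $q$. Property (1) holds because $\sum_jb_j(r_j^2\mathsf h_{r_j})^{k/2}\le q^{k/2}$, by Jensen's inequality.

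For (2), let $K_n\to0$ boundedly. For fixed $j$, $K_n^{(j)}\to0$ locally uniformly, and $|K_n^{(j)}|^2/w^{\otimes k}\le Cw_p^{\otimes k}$. By \eqref{ui}, $w_p$ is uniformly integrable with respect to the measures $f_t^{r_j}\d x$, $t\le T$. Hence $n_j(K_n)\to0$. By \eqref{nj}, the terms with large $j$ in the supremum are small uniformly in $n$. \qed

\subsection{Proof of Theorem \ref{integrals}}
Call an integrand \emph{elementary} if it is a finite sum $\sum_a\xi^a_te_a$, where the $\xi^a$ are real $\HH$-adapted c\`adl\`ag processes and $e_a\in C_c^\infty$. For $k=2$ we also require each $e_a$ to be a tensor product of two functions on $\R^d$.

\begin{lemma}\label{rank}
For $k=0,1,2$ there are linear maps $T_n:E_k\to E_k$ with $\sup_n\|T_n\|<\infty$ that send integrands to elementary integrands, and such that $T_nK_n\to K$ boundedly whenever $K_n\to K$ boundedly. If $K$ is an integrand and $N$ is a seminorm that is continuous for bounded convergence, then
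\begin{equation}\label{unif}
\sup_tN(K_t-T_nK_t)\to0\quad\text{on every path.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty((-2,2))$ equal $1$ on $[-1,1]$, and let $\chi_n(x)=\prod_l\chi(x_l/n)$, the product being over all scalar coordinates. By the Leibniz rule, multiplication by $\chi_n$ is bounded on $E_k$, uniformly in $n$. For $E_0$ this uses $v\le Cnw$ on the support of $\chi_n$. For $E^\theta_k$, every term of $D_h^{k+1}(\chi_nK)$ in which a difference falls on $\chi_n$ is at most $C\|K\|_k|h|^{k+1}v^{\otimes k}$, and $r\le C\theta(r)$.

Let $S_nK$ be a standard mollification of $\chi_nK$ at scale $1/n$. The maps $K\mapsto\chi_nS_nK$ are uniformly bounded and have the required convergence property. For fixed $n$, the Fourier coefficients of $S_nK$ on the cube $\{|x_l|\le4n\}$ decay rapidly, uniformly in $\|K\|_k\le1$. Hence a Fourier partial sum $P_n$ of sufficiently high order satisfies
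\[
\|\chi_n(P_nS_nK-S_nK)\|_k\le\|K\|_k/n .
\]
Take $T_nK=\chi_nP_nS_nK$. It is a finite sum of tensor products, and its coefficients are integrals of $K$ against bounded functions of compact support. So $T_n$ sends integrands to elementary ones.

Finally, every sequence of times has a monotone subsequence $t_n$, along which $K_{t_n}$ converges boundedly. Along it, $K_{t_n}-T_nK_{t_n}\to0$ boundedly. This proves \eqref{unif}.
\end{proof}

\emph{Elementary integrands.} Let $\varphi\in C^2$ with $|\nabla^2\varphi|\le Cw$. The classical It\^o formula reads
\[
\varphi(X)=\varphi(X_0)+\int\nabla\varphi(X_-)\cdot\d M+\Lambda(\varphi).
\]
By Assumption \ref{asX}, the stochastic integral is a martingale and $\Lambda(\varphi)$ has integrable variation. Conditioning increments on $\G_s$ shows that $\la\mu,\varphi\ra-\Lambda(\varphi)^\pr$ is a $\GG$-martingale, hence an $\HH$-martingale. This settles the constant integrand $g$, so from now on we take $g=0$.

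It also shows that for elementary integrands the sums \eqref{sums} converge to classical integrals. For $H=\sum_a\xi^ae_a$ we have $I_0(H)=\M(H)+\A(H)$, where $\M(H)$ is an $\HH$-local martingale and
\[
\A(H)=\sum_a\int\xi^a_-\,\d\Lambda(e_a)^\pr .
\]
Moreover, $\sum_i\la\Delta_i\mu,H_{t_i}\ra^2$ converges to $[I_0(H)]$.

Given countably many elementary integrands, choose a subsequence of the dyadic partitions along which all these sums converge almost surely at all dyadic times. Let $Q<\infty$ be the lower limit \eqref{liminf} along it. Proposition \ref{control}(1) gives, for these integrands,
\begin{equation}\label{varb}
\begin{gathered}
\Var I_2(K)\le Q\sup_tN_2(K_t),\qquad\Var I_1(L)\le Q\sup_tN_1(L_t),\\
[I_0(H)]_T\le Q\sup_tN_1(H_t)^2 .
\end{gathered}
\end{equation}
Here we use that $E_0\subset E_1$. Bounded convergence in $E_0$ also implies bounded convergence in $E_1$.

\smallskip
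\emph{Proof of {\rm(1)}.} Apply \eqref{varb} to the differences $T_nK-T_{n'}K$. By \eqref{unif}, $I_2(T_nK)$ converges almost surely in total variation. The jumps and the continuous parts converge too, and dominated convergence identifies the jumps of the limit.

The Riemann sums of $K$ and $T_nK$ differ by at most $Q^\Pi\sup_tN_2(K_t-T_nK_t)$. Since $Q^\Pi$ is bounded in probability, the sums of $K$ converge to $\lim_nI_2(T_nK)$. The same argument applies to $L$.

\smallskip
\emph{Proof of {\rm(2)}.} Let $\tau_c=\inf\{t:\|H_t\|_0>c\}$. Then $\P(\tau_c\le T)\to0$ as $c\to\infty$. Replacing $H$ by $H\mathbf 1_{[0,\tau_c)}$, we may assume that $\|H_t\|_0$ is bounded by a constant.

For $R\geq1$ set $|\varphi|_R=\sup_{|x|\le R}(|\nabla\varphi|+|\nabla^2\varphi|)$ and
\[
\d\Gamma=v(X^*)\,|\d V|+w(X^*)\,\d[X],\qquad\d\Gamma^R=\mathbf 1_{\{X^*>R\}}\d\Gamma .
\]
Then $\E\Gamma_T<\infty$, and $\E\Gamma^R_T\to0$ as $R\to\infty$. Taylor's formula gives, for $\varphi\in E_0$,
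\begin{equation}\label{lamb}
|\d\Lambda(\varphi)|\le|\varphi|_R\,\d\Gamma+\|\varphi\|_0\,\d\Gamma^R .
\end{equation}
This inequality passes to the dual predictable projections. Written for densities with respect to $\d\Gamma^\pr$, it holds simultaneously for all $\varphi$ in a given finite-dimensional space: take rational combinations of a basis and use continuity. Hence every elementary $E_0$-integrand $G$ satisfies
\begin{equation}\label{Ab}
\Var\A(G)\le\sup_t|G_t|_R\ \Gamma^\pr_T+\sup_t\|G_t\|_0\ (\Gamma^R)^\pr_T .
\end{equation}

\emph{Claim.} Let $G^n$ be elementary with $\|G^n_t\|_0\le c$. Suppose that $\sup_t(|G^n_t|_R+N_1(G^n_t))\to0$ almost surely for every $R$. Then $\E\Var\A(G^n)\to0$, and $\M(G^n)\to0$ uniformly in probability.

The first assertion follows from \eqref{Ab}, letting $n\to\infty$ and then $R\to\infty$. For the second, \eqref{varb} gives
\[
[\M(G^n)]_T^{1/2}\le[I_0(G^n)]_T^{1/2}+\Var\A(G^n)\longrightarrow0\quad\text{in probability.}
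\]
All jumps of $\M(G^n)$ are bounded by $J=Cc\,(\sup_t\la\mu_t,v\ra+\Gamma_T^\pr)$. This variable is integrable, by Doob's inequality in $L^{p/(p-1)}$. Stop $\M(G^n)$ when its bracket exceeds $1$, which happens with vanishing probability. The square root of the stopped bracket is at most $1+J$, so it tends to $0$ in $L^1$. Davis' inequality proves the claim.

By \eqref{unif}, the claim applies to $G^n=T_{n'}H-T_nH$ for any choice of $n'=n'(n)\ge n$. Thus $\A(T_nH)$ converges in expected variation to a process $\A$, and $\M(T_nH)$ converges uniformly in probability to a process $\M$. To see that $\M$ is a local martingale, take a subsequence that converges uniformly almost surely, and stop when $\sup_n|\M(T_nH)|$ exceeds a level $a$. The stopped processes are dominated by $a+J$, so their limit is a martingale.

The claim also applies to the step processes $\sum_iG^n_{t_i}\mathbf 1_{[t_i,t_{i+1})}$, for any choice of partitions $\Pi_n$. Write $S^\Pi$ for the first sum in \eqref{sums}. It follows that, for every $\delta>0$,
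\[
\lim_{n\to\infty}\ \sup_{n'\ge n}\ \sup_\Pi\ \P\big(|S^\Pi(T_{n'}H)-S^\Pi(T_nH)|>\delta\big)=0 .
\]
For fixed $\Pi$ we have $S^\Pi(T_{n'}H)\to S^\Pi(H)$. So the same statement holds with $H$ in place of $T_{n'}H$. Hence $S^\Pi(H)\to\M_t+\A_t$ in probability as the mesh tends to zero.

If $H$ is $\GG$-adapted, we may run this argument with $\HH=\GG$. Then $\A(T_nH)=\Lambda(T_nH)^\pr$. By the pathwise bound \eqref{lamb}, $\Lambda(T_nH)\to\Lambda(H)$ in expected variation. Therefore $\A=\Lambda(H)^\pr$. \qed

\subsection{Proof of Proposition \ref{copies}}
Let $s<t$, let $F$ be bounded and $\F_s$-measurable, and let $a,b$ be bounded functionals of a path up to time $s$. By compatibility, the conditional expectations $\hat F,\hat a,\hat b$ of $F,a(\Theta),b(\Theta)$ given $\G_T$ are $\G_s$-measurable. For every $\FF$-martingale $U$,
\begin{align*}
\overline\E[Fa(\Theta')b(\Theta'')(U_t-U_s)]&=\E[F\hat a\hat b\,(U_t-U_s)]=0,\\
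\overline\E[Fa(\Theta')b(\Theta'')(M'_t-M'_s)]&=\E[\hat F\hat b\,a(\Theta)(M_t-M_s)]=0 .
\end{align*}
So $U$, $M'$ and, by symmetry, $M''$ are martingales on the extended space. This proves the first assertion.

By stopping just before suitable $\FF$-stopping times, we may assume that $H-g$, $L$ and $K$ are bounded in norm, and that $Y-Y_0$ belongs to the semimartingale space $\mathcal H^2$. This changes nothing on events of $\F$ whose probability is arbitrarily close to one.

Consider first $g$ and elementary integrands with bounded coefficients. For test functions $e,\tilde e$,
\[
\la\Delta_i\mu,e\ra=\overline\E[\Delta_ie(X')|\F],\qquad\la\Delta_i\mu,e\ra\la\Delta_i\mu,\tilde e\ra=\overline\E[\Delta_ie(X')\,\Delta_i\tilde e(X'')|\F].
\]
Each sum in \eqref{sums} is therefore the conditional expectation of a classical Riemann sum on the extended space. These classical sums converge in $L^1$. For the first, this holds because $e(X')\in\mathcal H^1$. The other two are dominated by $C\sum_i(|\Delta_iX'|^2+|\Delta_iX''|^2+|\Delta_iY|^2)$, which converges in $L^1$. We obtain the first identity, and the analogues of the other two with the full brackets $[e(X'),Y]$ and $[e(X'),\tilde e(X'')]$.

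For any square summable family $(c_s)$, Fubini's theorem gives
\[
\int\sum_sc_s\,\Delta e(X')_s\,P^\omega(\d\Theta')=\sum_sc_s\la\Delta\mu_s,e\ra .
\]
Applied once for $I_1$ and twice for $I_2$, this shows that the jump parts of the two sides agree. Subtracting them gives the identities for the continuous parts.

Finally, apply these identities to $T_n(H-g)$, $T_nL$ and $T_nK$. The left sides converge by the proof of Theorem \ref{integrals}. The first right side converges in $L^1$, by Davis' inequality and \eqref{lamb}. The other two converge by dominated convergence under $P^\omega\otimes P^\omega$, using the Kunita--Watanabe inequality and $\E[v(X_T^*)[X]_T^{1/2}]<\infty$. \qed

\section{Proof of Sharpness (Theorem \ref{sharp})}

We construct a filtration that gains information at many scales from the same increments of $X$, and a kernel that responds at each of these scales.

For $j\ge1$ let $a_j=\min\{\theta(4^{-j}),1/j\}$. Then
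\begin{equation}\label{aj}
a_j/2\le a_{j+1}\le a_j,\qquad\sum_ja_j^2<\infty,\qquad\sum_ja_j=\infty .
\end{equation}
The divergence follows from $\sum_j\theta(4^{-j})=\infty$ by Cauchy condensation. Choose integers $J_l\ge l$ such that
\begin{equation}\label{Jl}
4^{-l}\sum_{j:\,2j+1\le J_l}a_j\longrightarrow\infty\qquad(l\to\infty).
\end{equation}

\subsection{Step 1: the martingale and the filtration}
Let $\FF$ be generated by a Brownian motion $W$. Put $s_n=T(1-2^{-n})$, and let $\sigma_n$ be the sign of $W_{s_n}-W_{s_{n-1}}$. We maintain a stock of \emph{tokens}, initially empty. A token of level $i$ has value $\pm2^{-i}$. At each time $s_n$, $n\ge1$, one of the following operations is performed.
\begin{itemize}
\item \emph{Add at level $i$.} Create a token of value $\sigma_n2^{-i}$. Announce nothing.
\item \emph{Merge at level $i$.} If two tokens of level $i$ are present, announce whether their signs agree. If they agree, replace the two tokens by their sum, a token of level $i-1$. Otherwise remove both. In either case the merge is called \emph{effective}. If fewer than two are present, do nothing.
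\item \emph{Reveal.} Announce all signs and remove all tokens.
\end{itemize}
The schedule is deterministic and consists of stages $l=1,2,\dots$. Stage $l$ has $4^{J_l-l}$ rounds, followed by one reveal. A round is an add at level $J_l$, followed by merges at levels $J_l,J_l-1,\dots,1$.

Let $\G_t$ be generated by the null sets and the announcements made up to time $t$. Let $X_T$ be the sum of the values of all added tokens, and let $X_t=\E[X_T|\F_t]$. The squares of these values sum to $\sum_l4^{-l}$. By Khintchine's inequality, $X$ is a continuous martingale that satisfies Assumption \ref{asX} for every $p$. It is constant on $[s_{n-1},s_n]$ unless operation $n$ is an add.

Two facts follow by induction on $n$.
\begin{enumerate}
\item[(a)] Given $\G_{s_n}$, the levels of the tokens in stock are known, and their signs are independent and uniform. The difference between $X_{s_n}$ and their total value is $\G_{s_n}$-measurable. For a merge, this uses that the product of two signs is independent of the first sign together with all the remaining signs.
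\item[(b)] After each round, every level $i\ge1$ holds at most one token. An effective merge at level $i$ therefore comes from a cascade that has just emptied all levels above $i$. At that moment, all other tokens have level less than $i$.
\end{enumerate}

\subsection{Step 2: the drift at a merge}
For a bounded even continuous function $\kappa$, let $\Phi$ be as in the theorem and set
\[
d_n(\kappa)=\E\big[\Phi(\mu_{s_n})-\Phi(\mu_{s_{n-1}})\,\big|\,\G_{s_{n-1}}\big].
\]
Let $\mathcal E_j$ be the random set of $n$ such that operation $n$ is an effective merge at level $2j+1$. Take $n\in\mathcal E_j$ and put $h=4^{-j}$.

By (a), $\Phi(\mu)$ is the mean of $\kappa$ at the difference of two independent draws of the total value. By (b), the other tokens contribute to this difference a variable whose law $\lambda_n$ is carried by $2h\mathbb Z$. The merging pair contributes a variable with values $-2h,-h,0,h,2h$. Its law is $(1,4,6,4,1)/16$ before the merge. After the merge, averaged over the two announcements, it is $(2,0,12,0,2)/16$. Hence
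\begin{equation}\label{dn}
d_n(\kappa)=\frac1{16}\int D_h^4\kappa(x-2h)\,\lambda_n(\d x).
\end{equation}
In particular, with $\gamma_j=\pi4^j$,
\begin{equation}\label{dncos}
d_n\big(\cos(\gamma_j\,\cdot)\big)=1\qquad\text{for }n\in\mathcal E_j .
\end{equation}

\subsection{Step 3: counting the merges}
We show that
\begin{equation}\label{count}
\sum_{j\ge1}a_j16^{-j}\,\#\mathcal E_j=\infty\quad\text{a.s.}
\end{equation}
Fix a stage $l$, and let $c_i$ be the number of tokens of level $i$ created in it. Then $c_{J_l}=4^{J_l-l}$, and the stage has $\lfloor c_i/2\rfloor$ effective merges at level $i\geq1$.

The variable $2c_{i-1}-\lfloor c_i/2\rfloor$ is the number of agreements minus the number of disagreements at level $i$. By (a), it is a sum of martingale differences, with second moment $\E\lfloor c_i/2\rfloor$. Thus $\E c_{i-1}\le\E c_i/4$, which gives $\E c_i\le4^i$ and then $\E|4c_{i-1}-c_i|\le3\cdot2^i$. Summing over levels,
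\[
\E\big|4^{-i}c_i-4^{-l}\big|\le3\cdot2^{-i},\qquad1\le i\le J_l .
\]
The contribution of stage $l$ to \eqref{count} is therefore $2\cdot4^{-l}\sum_{2j+1\le J_l}a_j$, up to an error that is bounded in $L^1$ uniformly in $l$. By \eqref{Jl} it tends to infinity in probability. This proves \eqref{count}.

\subsection{Step 4: the kernel}
By \eqref{aj}, the positive integers can be split into consecutive finite blocks $B$ such that the numbers $\beta_B=(\sum_{j\in B}a_j^2)^{1/2}$ are summable. For a sequence of signs $\epsilon=(\epsilon_j)$ and $j\in B$, let
\[
u_j(x)=\epsilon_ja_j\cos(\gamma_jx)\ \mathrm{Re}\prod_{l\in B,\ l<j}\Big(1+\mathrm i\,\frac{\epsilon_la_l}{\beta_B}\cos(\gamma_lx)\Big).
\]
These products have modulus at most $\sqrt e$. By telescoping, $\sum_{j\in B}u_j$ is $\beta_B$ times the imaginary part of the full product over $B$. Hence
\[
|u_j|\le\sqrt e\,a_j,\qquad\Big|\sum_{j\in B}u_j\Big|\le\sqrt e\,\beta_B .
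\]

Each $u_j$ is a cosine polynomial of period $2$ with frequencies in $[2\gamma_j/3,4\gamma_j/3]$. Let $\kappa_j$ be the cosine polynomial of mean zero with $-\kappa_j''=u_j$. Then $\gamma_j^2\kappa_j$ is the convolution of $u_j$ with a fixed Schwartz function rescaled by $1/\gamma_j$. So $|\kappa_j^{(l)}|\le Ca_j\gamma_j^{l-2}$ for $0\le l\le3$.

Define $\kappa^\epsilon=\sum_j\kappa_j$. Summed by blocks, this series converges in $C^2$. For $|h|\le4^{-i}$, \eqref{aj} gives
\begin{equation}\label{third}
|D_h^3\kappa^\epsilon|\le C\sum_{j\le i}a_j4^j64^{-i}+C\sum_{j>i}a_j16^{-j}\le Ca_i16^{-i},
\end{equation}
with $C$ independent of $\epsilon$.

The function $\Phi$ associated with $\kappa^\epsilon$ has derivatives $\Phi_\mu(\nu)=2\kappa^\epsilon*\nu$ and $\Phi_{\mu\mu}(x_1,x_2)=2\kappa^\epsilon(x_1-x_2)$. They are bounded and continuous together with their first two space derivatives, so $\Phi$ belongs to the class of \cite{GZ}. By \eqref{third} and $a_i\le\theta(4^{-i})$, $\Phi$ is also regular for $(E_1^\theta,E_2^\theta)$.

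\subsection{Final step}
Choose the signs $\epsilon_j$ independently and uniformly on a separate probability space. We have $\E_\epsilon[\epsilon_ju_j]=a_j\cos(\gamma_j\,\cdot)$, and $\E_\epsilon[\epsilon_ju_l]=0$ for $l\ne j$. Therefore $\E_\epsilon[\epsilon_j\kappa^\epsilon]=a_j\gamma_j^{-2}\cos(\gamma_j\,\cdot)$. For $n\in\mathcal E_j$, equations \eqref{dn}, \eqref{dncos} and \eqref{third} give
\[
\E_\epsilon|d_n(\kappa^\epsilon)|\ge\E_\epsilon[\epsilon_jd_n(\kappa^\epsilon)]=\pi^{-2}a_j16^{-j},\qquad|d_n(\kappa^\epsilon)|\le Ca_j16^{-j}.
\]

Fix $\omega$ for which \eqref{count} holds. Each finite partial sum of $\sum_j\sum_{n\in\mathcal E_j}|d_n(\kappa^\epsilon)|$ is at most $C\pi^2$ times its $\E_\epsilon$-mean. It is therefore at least half of that mean with $\P_\epsilon$-probability at least $1/(2C\pi^2)$. The means tend to infinity, so the series diverges with at least this probability. By Fubini's theorem, there is a fixed $\epsilon$ such that $\kappa=\kappa^\epsilon$ satisfies
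\begin{equation}\label{diverge}
\P\Big(\sum_j\sum_{n\in\mathcal E_j}|d_n(\kappa)|=\infty\Big)>0 .
\end{equation}

Suppose that the bounded process $\Phi(\mu)$ is a $\GG$-semimartingale. It is then special; let $A$ be its predictable part of finite variation. If operation $n$ is a merge, then $\mu$ and $\GG$ are constant on $[s_{n-1},s_n)$. Hence
\[
\Delta A_{s_n}=\E[\Delta\Phi(\mu)_{s_n}|\G_{s_n-}]=d_n(\kappa),
\]
which contradicts \eqref{diverge}. By Stricker's theorem \cite[Chapter II, Theorem 4]{Pro}, $\Phi(\mu)$ is not a semimartingale in any larger filtration either. \qed

\section{Application to control problems with partially observed jump-diffusions}

Let $B$ be an $\FF$-Brownian motion, and let $\widetilde N$ be a compensated $\FF$-Poisson random measure with L\'evy measure $\ell$. Let $\GG\subset\FF$ be any observation filtration and $\alpha$ a $\GG$-predictable control. Suppose that $X_0\in L^2$ and
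\[
\d X_t=b(X_t,\alpha_t)\,\d t+\sigma(X_t,\alpha_t)\,\d B_t+\int\beta(X_{t-},\alpha_t,z)\,\widetilde N(\d t,\d z),
\]
where the coefficients are measurable and $b$, $\sigma$ and $\int|\beta|^2\d\ell$ are bounded. The integral $\int|\beta|\,\d\ell$ may be infinite. Assumption \ref{asX} holds with $p=2$, $Y_t=t$ and $\HH=\GG$. For a control value $a$, let
\[
\mathcal L^a\varphi=b\cdot\nabla\varphi+\tfrac12\sigma\sigma^\top:\nabla^2\varphi+\int\big(\varphi(\cdot+\beta)-\varphi-\beta\cdot\nabla\varphi\big)\,\d\ell .
\]
For $\GG$-adapted $H$, the compensation formula gives $\Lambda(H)^\pr=\int\la\mu_s,\mathcal L^{\alpha_s}H_s\ra\,\d s$. Theorems \ref{main} and \ref{integrals} therefore yield the following.

\begin{corollary}\label{appl}
Let $u(\nu,t)$ be regular for $(E_1^\theta,E_2^\theta)$, with $\theta$ Dini. Then
\[
u(\mu_t,t)-u(\mu_0,0)-\int_0^t\big(\partial_tu+\la\mu_s,\mathcal L^{\alpha_s}u_\mu\ra\big)\,\d s-\mathcal I_t
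\]
is a $\GG$-local martingale. Here the derivatives are taken at $(\mu_{s-},s)$, and $\mathcal I$ is the process of finite variation
\[
\mathcal I_t=\frac12\int_0^t\la\d[\mu,\mu]^c_s,u_{\mu\mu}\ra+\sum_{0<s\le t}\big(u(\mu_s,s)-u(\mu_{s-},s)-\la\Delta\mu_s,u_\mu\ra\big).
\]
\end{corollary}

\noindent\textbf{HJB equation and verification theorem.}
Now let $\GG$ be generated by the observation $O_t=\int_0^th(X_s)\,\d s+B^1_t$, where $h$ is bounded and measurable and $B^1$ is the first coordinate of $B$. This filtration is not compatible in general. Let $\sigma_1$ be the first column of $\sigma$, and set
\[
\mathcal B^{\nu,a}\varphi=\sigma_1(\cdot,a)\cdot\nabla\varphi+(h-\la\nu,h\ra)\varphi .
\]
The filtering equation \cite[Theorem 8.1]{LS} states that, for $\varphi\in C_c^\infty$,
\[
\d\la\mu_t,\varphi\ra=\la\mu_t,\mathcal L^{\alpha_t}\varphi\ra\,\d t+\la\mu_t,\mathcal B^{\mu_t,\alpha_t}\varphi\ra\,\d\widehat W_t ,
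\]
where $\widehat W=O-\int\la\mu_s,h\ra\,\d s$ is a $\GG$-Brownian motion. Thus $\mu$ is continuous, and for elementary $K$,
\[
I_2(K)_t=\int_0^t\big\la\mu_s^{\otimes2},(\mathcal B^{\mu_s,\alpha_s})^{\otimes2}K_s\big\ra\,\d s .
\]
This extends to every $E_2$-integrand by applying it to $T_nK$ and using dominated convergence. In particular it identifies $\mathcal I=\frac12I_2(u_{\mu\mu})$. For uncontrolled diffusions, a formula of this type is proved in \cite{Mar}.

\begin{theorem}
Let $f$ and $g$ be bounded and measurable. Let $u$ be as in Corollary \ref{appl} and bounded, with $u(\nu,T)=\la\nu,g\ra$ and, for $t\in[0,T]$,
\[
\partial_tu+\sup_a\Big\{\la\nu,f(\cdot,a)+\mathcal L^au_\mu\ra+\tfrac12\big\la\nu^{\otimes2},(\mathcal B^{\nu,a})^{\otimes2}u_{\mu\mu}\big\ra\Big\}=0 .
\]
Then every control satisfies
\[
\E\Big[\int_0^Tf(X_t,\alpha_t)\,\d t+g(X_T)\Big]\le u(\Law(X_0),0).
\]
Equality holds if $\alpha_t$ attains the supremum at $(\mu_t,t)$, $\d t\otimes\d\P$-almost everywhere.
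\end{theorem}

\begin{proof}
By Corollary \ref{appl} and the equation, $u(\mu_t,t)+\int_0^t\la\mu_s,f(\cdot,\alpha_s)\ra\,\d s$ is a bounded local supermartingale, hence a supermartingale. It is a martingale when $\alpha$ attains the supremum. Take expectations at times $0$ and $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Bain and D.~Crisan. \emph{Fundamentals of Stochastic Filtering}. Springer, 2009.

\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Ann. Fac. Sci. Toulouse Math.}, 14:331--352, 2005.

\bibitem{BTW} B.~Bouchard, X.~Tan, and J.~Wang. A $C^1$-It\^o's formula for flows of semimartingale distributions. arXiv:2307.07165, 2023.

\bibitem{BY} P.~Br\'emaud and M.~Yor. Changes of filtrations and of probability measures. \emph{Z. Wahrsch. Verw. Gebiete}, 45:269--295, 1978.

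\bibitem{BLPR} R.~Buckdahn, J.~Li, S.~Peng, and C.~Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.}, 45:824--878, 2017.

\bibitem{CD} R.~Carmona and F.~Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I--II}. Springer, 2018.

\bibitem{CKLS} A.~M.~G. Cox, S.~K\"allblad, M.~Larsson, and S.~Svaluto-Ferro. Controlled measure-valued martingales: a viscosity solution approach. \emph{Ann. Appl. Probab.}, 34:1987--2035, 2024.

\bibitem{FTT} A.~Fadle, M.~Talbi, and N.~Touzi. It\^o and It\^o--Wentzell chain rule for flows of conditional laws of continuous semimartingales: an easy approach. arXiv:2404.11010, 2024.

\bibitem{Fol} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, pages 143--150. Springer, 1981.

\bibitem{GuZ} Z.~Gu and Jianfeng Zhang. On information controls. arXiv:2602.07318, 2026.

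\bibitem{GPW} X.~Guo, H.~Pham, and X.~Wei. It\^o's formula for flows of measures on semimartingales. \emph{Stochastic Process. Appl.}, 159:350--390, 2023.

\bibitem{GZ} X.~Guo and Jiacheng Zhang. It\^o's formula for flows of conditional measures on semimartingales. arXiv:2404.11167, 2024.

\bibitem{Kni} F.~B. Knight. On the random walk and Brownian motion. \emph{Trans. Amer. Math. Soc.}, 103:218--228, 1962.

\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev. \emph{Statistics of Random Processes I}. Springer, second edition, 2001.

\bibitem{LZ} J.~Liu and Jing Zhang. It\^o--Wentzell--Lions formulae for flows of full and conditional measures on semimartingales. arXiv:2505.13155, 2025.

\bibitem{Mar} M.~Martini. Kolmogorov equations on spaces of measures associated to nonlinear filtering processes. arXiv:2107.11865, 2021.

\bibitem{Ney} A.~Neyman. The maximal variation of martingales of probabilities and repeated games with incomplete information. \emph{J. Theoret. Probab.}, 26:557--567, 2013.

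\bibitem{Pro} P.~E. Protter. \emph{Stochastic Integration and Differential Equations}. Springer, second edition, 2005.

\bibitem{SZ} R.~Salem and A.~Zygmund. On a theorem of Banach. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 33:293--295, 1947.

\bibitem{TT} M.~Talbi and N.~Touzi. It\^o--Wentzell formulas for semimartingale conditional laws with applications to mean-field control. arXiv:2510.00242, 2025.

\bibitem{TTZ} M.~Talbi, N.~Touzi, and Jianfeng Zhang. Dynamic programming equation for the mean field optimal stopping problem. \emph{SIAM J. Control Optim.}, 61:2140--2164, 2023.

\bibitem{Yor} M.~Yor. Sur les th\'eories du filtrage et de la pr\'ediction. In \emph{S\'eminaire de Probabilit\'es XI}, Lecture Notes in Math. 581, pages 257--297. Springer, 1977.

\end{thebibliography}
\end{document}
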